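# The Dixmier property for simple quotients of quantum nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every endomorphism of every simple quotient of $U_q^+(\mathfrak g)$ is an automorphism. Here $\mathfrak g$ is any simple Lie algebra, the ground field is arbitrary, and $q$ is not a root of unity. The same holds for all simple quotients of torsion-free quantum nilpotent algebras. This answers a question of Launois and Oppong, the quantum analogue of the Dixmier conjecture. The proof uses tropicalization, a convexity estimate, and integration over local fields.

## 1. Introduction

Throughout, $k$ is a field, and endomorphisms are unital and $k$-linear.

The primitive quotients of enveloping algebras of complex nilpotent Lie algebras are Weyl algebras, and Dixmier [D] asked whether all endomorphisms of a Weyl algebra are automorphisms. By Alpöge's counterexample to the Jacobian conjecture [Al], the answer is negative from the third Weyl algebra on; see also [Lo].

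Launois and Oppong [LO1] regard the simple quotients of $U_q^+(\mathfrak g)$ as quantum Weyl algebras. They asked Dixmier's question for their quotients $A_{\alpha,\beta}$ of $U_q^+(G_2)$, and later in general [LO2, Question 5.2]:

> If $A$ is a simple quotient of a uniparameter quantum nilpotent algebra, are all endomorphisms of $A$ automorphisms?

**Previous results.** Every endomorphism was known to be an automorphism for:

- simple quantum tori (Richard [R]);
- simple quantum generalized Weyl algebras over $k[h^{\pm1}]$, and certain tensor products of them (Kitchin and Launois [KL1, KL2]);
- certain simple localizations of quantized and generalized Weyl algebras (Tang [T1, T2]).

These results rely on the presence of nonscalar units. When $\alpha\beta\ne0$, the algebras $A_{\alpha,\beta}$ and their type $B_2$ counterparts $B_{\alpha,\beta}$ have only scalar units [LO1, LO2]. To my knowledge the question was open even for $B_{\alpha,\beta}$, which has Gelfand–Kirillov dimension two.

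**New results.** A *quantum nilpotent algebra* (QNA, or CGL extension) is an iterated Ore extension
$$\mathcal R=k[X_1][X_2;\sigma_2,\delta_2]\cdots[X_l;\sigma_l,\delta_l]$$
with a rational torus action for which the $X_i$ are eigenvectors. Each $\delta_j$ is required to be locally nilpotent, and each $\sigma_j$ to be the restriction of a torus element whose eigenvalue on $X_j$ is not a root of unity. Write $\sigma_j(X_i)=\lambda_{ji}X_i$. The QNA is *torsion-free* if the $\lambda_{ji}$ generate a torsion-free subgroup of $k^*$. This includes the uniparameter case, where they are powers of one non-root of unity.

**Theorem A.** *Every endomorphism of a simple quotient of a torsion-free QNA $\mathcal R$ is an automorphism.*

*More generally, let $\mathfrak p$ be a primitive ideal of $\mathcal R$, and let $0\ne c\in\mathcal R/\mathfrak p$ commute with each $X_i$ up to a nonzero scalar. If $(\mathcal R/\mathfrak p)[c^{-1}]$ is simple, then all its endomorphisms are automorphisms.*

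This covers every simple quotient of $U_q^+(\mathfrak g)$ and of every quantum Schubert cell algebra $U_q[w]$, for $q$ not a root of unity. In particular it covers $A_{\alpha,\beta}$ and $B_{\alpha,\beta}$.

We deduce it from a theorem that needs neither simplicity nor a torus action. A *quantum torus* $T$ is generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ with relations $x_ix_j=q_{ij}x_jx_i$. It has the basis $x^a=x_1^{a_1}\cdots x_n^{a_n}$, $a\in\mathbb Z^n$. Call a subalgebra of $T$ *full* if the exponents occurring in its elements do not all lie in one closed linear half-space of $\mathbb R^n$.

Call an algebra *almost skew-commutative* if it has generators $g_1,\dots,g_l$ with positive integer weights, and scalars $\lambda_{ji}\in k^*$, such that for $i<j$
$$g_jg_i=\lambda_{ji}g_ig_j+(\text{a linear combination of words of smaller weight}).\tag{1}$$
Such an algebra is spanned by the ordered monomials $g^\alpha$. It is noetherian, because its associated graded algebra is a quotient of a quantum affine space.

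**Theorem B.** *Let $T$ be a quantum torus with centre $k$. Let $A\subseteq T$ be a full, almost skew-commutative subalgebra with $\operatorname{Frac}A=\operatorname{Frac}T$. Then every injective endomorphism of $A$ is an automorphism.*

These hypotheses are preserved by tensor products. So, unlike the classical Dixmier property, the conclusion holds for all tensor powers.

Fullness cannot be dropped, as $x\mapsto x,\ y\mapsto xy$ on the quantum plane shows. The condition on the centre cannot be dropped, as $x\mapsto x^2$ on $k[x^{\pm1}]$ shows. Also, $\operatorname{Frac}T$ itself can have nonsurjective endomorphisms [F].

**Outline.** An endomorphism $\phi$ of $D=\operatorname{Frac}T$ induces a piecewise unimodular branched covering of $\mathbb R^n$ (§2). If $\phi$ preserves a full subalgebra with fraction field $D$, convexity forces this covering to have degree one (§3). We deduce that $\phi(D)=D$ (§4). We then specialize to roots of unity in characteristic $p$. There $\phi$ maps a set of finite measure into itself and preserves measure, and this yields $\phi(A)=A$ (§§5–6).

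The filtrations in §4 are in the spirit of the geometric invariants of Bieri–Strebel and Brookes–Groves [BrG]. Reduction modulo $p$ was applied to Dixmier's problem by Tsuchimoto [Ts] and by Belov-Kanel and Kontsevich [BK], and reduction to roots of unity by Backelin [Ba]. The measure in §5 is Weil's [W]; Batyrev used it to compare birational Calabi–Yau varieties.

## 2. Tropicalization

For the moment let $T$ be any quantum torus, possibly commutative, and let $D=\operatorname{Frac}T$. Put $M=\mathbb Z^n$ and $N=\operatorname{Hom}(M,\mathbb R)$. Call $w\in N$ *generic* if it is injective on $M$. The nongeneric points form a null set.

For $0\ne t\in T$ define the convex function
$$h_t(w)=\max\{w(a):x^a\text{ occurs in }t\},$$
and put $h_0=-\infty$. We have $h_{st}=h_s+h_t$ at generic points, hence everywhere. Setting $h_{s^{-1}r}=h_r-h_s$ gives the usual extension of a valuation to an Ore quotient. Thus on $D$,
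$$h_{uv}=h_u+h_v,\qquad h_{u+v}\le\max(h_u,h_v).$$

At a generic $w$, each $u\in D^*$ has a unique *leading term* $cx^a$, characterized by $h_{u-cx^a}(w)<h_u(w)$. Leading terms are multiplicative.

A subalgebra is full exactly when, for each $w\neq0$, it has an element $t$ with $h_t(w)>0$. This can be tested on any generating set. By compactness of the sphere, finitely many $t$ suffice.

For an endomorphism $\phi$ of $D$ define $F=F_\phi:N\to N$ by
$$F(w)(a)=h_{\phi(x^a)}(w).$$
This map is continuous, piecewise linear and positively homogeneous. If it takes generic points to generic points, then
$$h_{\phi(u)}=h_u\circ F\qquad(u\in D).\tag{2}$$
Indeed, at a generic $w$ the $\phi(x^a)$ have distinct degrees, which proves (2) there for $u\in T$. Continuity and division give the rest.

Write $x^ax^b=\omega(a,b)x^bx^a$. **In the rest of §2 and in §§3–4, $T$ has centre $k$.** Equivalently, $\omega$ is nondegenerate. We exclude the trivial case $n=0$.

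**Lemma 1.** *There is a finite arrangement of rational linear hyperplanes such that $F$ is given on each closed chamber by an element of $GL_n(\mathbb Z)$. There is an integer $\delta\ge1$ such that every generic point has exactly $\delta$ preimages. Consequently (2) holds, and $\operatorname{vol}F^{-1}(S)=\delta\operatorname{vol}S$ for measurable $S$.*

*Proof.* The group generated by the values of $\omega$, modulo torsion, is some $\mathbb Z^r$. So $\omega$ induces an alternating form $\beta:M\times M\to\mathbb Z^r$. It is nondegenerate, since a positive multiple of any element of its radical lies in the radical of $\omega$.

Choose a rational arrangement on whose chambers all the $h_{\phi(x_i)}$ are linear. On one chamber, $F(w)=w\circ\Lambda$, where $\Lambda a\in M$ is the leading exponent of $\phi(x^a)$. Taking leading terms in the commutation relations shows that $\Lambda$ preserves $\beta$. Hence $\Lambda$ is injective.

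Since $\beta(\Lambda^{-m}a,b)=\beta(a,\Lambda^mb)$, all the lattices $\Lambda^{-m}M$ with $m\geq0$ lie in
$$\{a\in M_{\mathbb Q}:\beta(a,M)\subseteq\mathbb Z^r\}.$$
This group embeds in $\operatorname{Hom}(M,\mathbb Z^r)$, so it is a lattice. Therefore $\det\Lambda=\pm1$. In particular $F$ is proper, and $w$ is generic if and only if $F(w)$ is.

Let $\Lambda,\Lambda'$ belong to chambers adjacent along $e^\perp$, where $0\neq e\in M$. By continuity, $\Lambda'\Lambda^{-1}a=a+\ell(a)e$ for a linear form $\ell$. As this map preserves $\beta$,
$$\ell(a)\beta(e,b)+\ell(b)\beta(a,e)=0.$$
Taking $a=e$ gives $\ell(e)=0$, so $\det\Lambda'=\det\Lambda$.

Thus all the pieces have the same orientation. The number of preimages of a generic point is therefore the absolute value $\delta$ of the Brouwer degree of $F$. It is positive because the image of $F$ contains generic points. The volume formula follows by changing variables on each chamber. ∎

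## 3. The tropical degree is one

In this section and the next, $A\subseteq T$ is a full Ore subalgebra with $\operatorname{Frac}A=D$, and $\phi$ is an injective endomorphism of $A$, extended to $D$.

Fix a generic $w_0$. The leading exponents at $w_0$ of the nonzero elements of $A$ generate $M$. So we can fix $b_1,\dots,b_n\in A$ with linearly independent leading exponents.

**Lemma 2.** *Let $P\subset\mathbb R^n$ be a convex body, and let $f_1,\dots,f_n$ be convex functions on $P$ with $|f_i|\le c$. Suppose that, on a subset of volume at least $\eta\operatorname{vol}P$ with $\eta>0$, the $f_i$ are differentiable and $|\det(\nabla f_1,\dots,\nabla f_n)|\ge1$. Then $\operatorname{vol}P$ is bounded in terms of $n,c,\eta$ only.*

*Proof.* Let $\mathbb B$ be the unit ball. By John's ellipsoid theorem, $P=\Theta(P')$ for an affine bijection $\Theta$ and a body $P'$ with $\mathbb B\subseteq P'\subseteq n\mathbb B$.

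Choose $0<\varepsilon<1$ with $(1-\varepsilon)^n>1-\eta$. Then some $y\in(1-\varepsilon)P'$ has $\Theta y$ in the given subset. Since $y+\varepsilon\mathbb B\subseteq P'$, convexity gives $|\nabla(f_i\circ\Theta)(y)|\le2c/\varepsilon$. The chain rule and Hadamard's inequality give $|\det\Theta|\le(2c/\varepsilon)^n$. Hence
$$\operatorname{vol}P\le(2c/\varepsilon)^n\operatorname{vol}(n\mathbb B).\qquad∎$$

**Proposition 3.** $\delta=1$.

*Proof.* Choose a finite set $V\subset A\setminus\{0\}$ such that $h=\max_{t\in V}h_t$ is positive away from $0$. Then $P=\{h\le1\}$ is a convex body.

Choose $c$ with $|h_{b_i}|\le c$ on $P$. There is a nonempty open set $U\subset P$ on which the $h_{b_i}$ are linearly independent integral linear forms. Put $\eta=\operatorname{vol}U/\operatorname{vol}P$.

For $m\ge0$ let $P_m=F^{-m}(P)$. Since $\phi^m(A)\subseteq T$, formula (2) shows that
$$h\circ F^m=\max_{t\in V}h_{\phi^m(t)}\qquad\text{and}\qquad f_i=h_{b_i}\circ F^m=h_{\phi^m(b_i)}$$
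are convex. So $P_m$ is a convex body, and $|f_i|\le c$ on it.

By Lemma 1, $F^{-m}(U)$ has volume $\eta\operatorname{vol}P_m$. At its generic points the Jacobian of $(f_1,\dots,f_n)$ is a nonzero integer. Lemma 2 now bounds $\operatorname{vol}P_m=\delta^m\operatorname{vol}P$ independently of $m$. ∎

## 4. The endomorphism is birational

**Proposition 4.** $\phi(D)=D$.

*Proof.* Put $E=\phi(D)$. For $e\in E$ write $\deg e=h_e(w_0)$, and let $\Gamma=\deg E^*$. Every element of $E$ of degree zero is a scalar plus an element of $E$ of negative degree.

**Step 1: $D$ has finite dimension $d$ as a right $E$-space, and $D=TE$.**

Suppose $u_1,\dots,u_d\in D$ are right independent over $E$. After multiplying on the left by a common denominator, we may assume they lie in $T$. The $dm^n$ elements
$$u_j\,\phi(b_1^{i_1}\cdots b_n^{i_n}),\qquad 0\le i_1,\dots,i_n<m,$$
are linearly independent over $k$. Their exponents lie in a box with at most $(cm+c')^n$ lattice points, where $c$ depends only on the $\phi(b_i)$ and $c'$ is independent of $m$. Hence $d\le c^n$.

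Left multiplication by $0\ne s\in T$ is injective on the finite-dimensional right $E$-space $TE$, so it is bijective. Therefore $TE=D$.

**Step 2: for every $w\ne w_0$ in $N$ there is a finite relation**
$$1=\sum_i x^{a_i}e_i,\qquad e_i\in E^*,\quad w(a_i)+\deg e_i<0.\tag{3}$$

Suppose that $w\in N$ admits no such relation. We show that $w=w_0$.

For $\gamma\in\mathbb R$, let $D_{\le\gamma}$ be the $k$-span of the $x^ae$ with $e\in E$ and $w(a)+\deg e\le\gamma$. Define $D_{<\gamma}$ likewise, and put $G_\gamma=D_{\le\gamma}/D_{<\gamma}$. By assumption, $1$ has nonzero class in $G_0$. Left multiplication by $x^b$ induces isomorphisms $G_\gamma\to G_{\gamma+w(b)}$. Right multiplication by $e\in E^*$ induces isomorphisms $G_\gamma\to G_{\gamma+\deg e}$.

We claim that
$$\sum_{\gamma\in\mathbb R/\Gamma}\dim_kG_\gamma\le d.$$
Fix coset representatives, and take finitely many $u_j\in D_{\le\gamma_j}$, with each $\gamma_j$ a representative, whose classes are $k$-independent. Suppose $\sum u_je_j=0$ is a nontrivial relation over $E$. The indices maximizing $\gamma_j+\deg e_j$ all have the same $\gamma_j$ and the same $\deg e_j$. Divide on the right by one of these $e_j$ and pass to $G_{\gamma_j}$. This gives a nontrivial $k$-linear relation among the classes, a contradiction. So the $u_j$ are independent over $E$, which proves the claim.

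Since $G_{w(b)}\neq0$ for all $b\in M$, the image of $w(M)$ in $\mathbb R/\Gamma$ is finite. Choose $m\ge1$ with $m\,w(M)\subseteq\Gamma$.

Suppose $a\in M$ and $w(a)=0$. Given $b\in M$, choose $e\in E$ of degree $-w(mb)$. The maps $u\mapsto x^au$ and $u\mapsto x^{mb}ue$ induce automorphisms of $G_0$ that commute up to the scalar $\omega(a,b)^m$. Taking determinants gives
$$\omega(a,b)^{m\dim G_0}=1.$$
This holds for every $b$, so $a=0$. Thus $w$ is generic.

It follows that every $0\ne t\in T$ acts on the $G_\gamma$ as its leading term at $w$ does, hence by isomorphisms. Write $s\,\phi(x^a)=r$ with $r,s\in T\setminus\{0\}$. The left side has a nonzero class in degree $h_s(w)+\deg\phi(x^a)$. The right side has a nonzero class in degree $h_r(w)$. These degrees must agree, which says $F(w)(a)=F(w_0)(a)$. So $F(w)=F(w_0)$, and Proposition 3 gives $w=w_0$.

**Step 3: growth of the left regular representation.**

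By Step 1, $D$ has a right $E$-basis of monomials $x^{c_1}=1,x^{c_2},\dots,x^{c_d}$. Let $\rho:D\to M_d(E)$ be left multiplication in this basis. Let $p(a)$ be the largest degree of an entry of $\rho(x^a)$.

The function $p$ is subadditive on $M$, hence Lipschitz. So $p_\infty(a)=\lim_m p(ma)/m$ exists and extends to a positively homogeneous Lipschitz function on $M_{\mathbb R}$, with
$$p(a)=p_\infty(a)+o(|a|).$$

We claim that $p_\infty=w_0$. Suppose that $p_\infty$ is differentiable at $y$ with derivative $w\ne w_0$. Multiply (3) on the left by $x^{b+c_j}$ and maximize over $j$. For some $\varepsilon>0$ this gives
$$p(b)\le\max_i\bigl(p(b+a_i)-w(a_i)\bigr)-\varepsilon\qquad\text{for all }b\in M.$$
Put $c=\max|a_i|$ and fix $t>0$. Iterate this inequality $\lfloor mt\rfloor$ times, starting at a lattice point nearest to $my$. Divide by $m$ and let $m\to\infty$:
$$p_\infty(y)\le\max_{|a|\le ct}\bigl(p_\infty(y+a)-w(a)\bigr)-\varepsilon t.$$
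As $t\to0$ the right side is $p_\infty(y)+o(t)-\varepsilon t$, a contradiction.

By Rademacher's theorem, $p_\infty$ therefore has derivative $w_0$ almost everywhere, and the claim follows. Thus for each $\tau>0$ there is a constant $c_\tau$ with
$$p(a)\le w_0(a)+\tau|a|+c_\tau\qquad(a\in M).\tag{4}$$

**Step 4: approximation.**

The linear piece of $F$ at $w_0$ is unimodular. So there are $y_i\in E$ with leading term $x_i$ at $w_0$. Write
$$y_i=x_i(1+s_i)^{-1}(1+r_i),$$
where $s_i,r_i\in T$ have negative degree at $w_0$.

Give $T$ the submultiplicative ultrametric norm
$$\Bigl\|\sum c_ax^a\Bigr\|=\max_{c_a\ne0}\exp\bigl(w_0(a)+\tau|a|\bigr).$$
Choose $\tau>0$ so small that $\|s_i\|,\|r_i\|\le\theta$ for some $\theta<1$. In the completion $\widehat T$, the formula for $y_i$ defines a unit $\hat y_i$.

The set $\{1+u:\|u\|\le\theta\}$ is a group. Monomials normalize it, because conjugation by a monomial only rescales coefficients. Therefore
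$$\|\hat y^a-x^a\|\le\theta\|x^a\|\qquad(a\in M).$$
So $x^a\mapsto\hat y^a$ extends to a continuous linear operator on $\widehat T$ within distance $\theta$ of the identity. This operator is invertible by the Neumann series. Hence the $\hat y^a$ span a dense subspace of $\widehat T$.

Let $\widehat E$ be the completion of $E$ for $\deg$. By (4), $\rho|_T$ extends to a continuous homomorphism $\widehat T\to M_d(\widehat E)$. It sends $\hat y^a$ to $\rho(y^a)$. Since $y^a\in E$, the first column of $\rho(y^a)$ vanishes below its first entry. By density the same is true of $\rho(x_i)$. This means that $x_i\in E$ for all $i$. ∎

Applying (2) to $\phi$ and $\phi^{-1}$ now shows that $F$ is bijective.

## 5. A commutative theorem in characteristic $p$

**Proposition 5.** *Let $\kappa$ be algebraic over $\mathbb F_p$. Put $Z=\kappa[z_1^{\pm1},\dots,z_n^{\pm1}]$ and $L=\operatorname{Frac}Z$. Let $\sigma$ be a $\kappa$-automorphism of $L$, and suppose there is a bijection $F$ of $\mathbb R^n$ with $h_{\sigma g}=h_g\circ F$ for all $g\in L$.*

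*Let $C\subseteq Z$ be a finitely generated, integrally closed, full subalgebra with fraction field $L$. If $\sigma C\subseteq C$, then $\sigma C=C$.*

*Proof.* **Step 1: $\sigma$ preserves $\Omega=\bigwedge_i dz_i/z_i$ up to a constant.**

Write $\sigma\Omega=J\Omega$, so that
$$J=\det\bigl(z_j\partial_j(\sigma z_i)/\sigma z_i\bigr)\ne0.$$
The derivations $z_j\partial_j$ do not increase $h$, so $h_J\le0$ everywhere. It therefore suffices to show that $J\in Z$.

Let $\pi$ be a prime element of $Z$, and let $v$ be its valuation. Put $u_i=\sigma z_i$. After a unimodular change of the $z_i$, we may assume that $u_2,\dots,u_n$ are units at $\pi$ and that $u_1=\pi^ju$ with $u$ a unit. If $j=0$, then $\sigma\Omega$ is regular at $\pi$. So assume $j\ne0$.

Suppose the residues of $u_2,\dots,u_n$ were algebraically independent over $\kappa$. Then $v(\sigma g)=-h_g(w')$ for all $g$, where $w'=(-j,0,\dots,0)$. Hence $v(g)=-h_g(w)$ for all $g$, where $w=F^{-1}(w')$. But $v(z_i)=0$ for every $i$. This forces $w=0$ and $v=0$, which is absurd.

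So the residues satisfy a nonzero polynomial $H$ over $\kappa$; choose it of least degree. As $\kappa$ is perfect, some partial derivative of $H$ is nonzero at these residues. Differentiating the relation $H(u_2,\dots,u_n)\in\pi Z_{(\pi)}$ shows that $d\pi\wedge du_2\wedge\dots\wedge du_n$ is divisible by $\pi$. Hence
$$\sigma\Omega=\Bigl(j\frac{d\pi}{\pi}+\frac{du}{u}\Bigr)\wedge\frac{du_2}{u_2}\wedge\dots\wedge\frac{du_n}{u_n}$$
is regular at $\pi$. Thus $J\in\kappa^*$.

**Step 2: a set of finite measure.**

Let $c_1,\dots,c_m$ generate $C$. Choose a finite subfield $\kappa_0\subseteq\kappa$ over which the $c_i$ and $\sigma^{\pm1}$ are defined. Take it so large that $C_0=\kappa_0[c_1,\dots,c_m]$ is $\sigma$-stable and has fraction field $\kappa_0(z_1,\dots,z_n)$.

Let $\kappa_1$ be any finite extension of $\kappa_0$, with $Q$ elements. Put $K=\kappa_1((t))$ and $\mathfrak o=\kappa_1[[t]]$, with $|t|=Q^{-1}$. Give $(K^*)^n$ the Haar measure $|\Omega|$. We claim that
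$$S=\{z\in(K^*)^n:|c_i(z)|\le1\text{ for all }i\}$$
has finite measure.

We use an elementary estimate. Let $H\neq0$ be a polynomial over $K$ of degree at most $e$ in each variable, where $e\geq1$. Let $\|H\|$ be the largest absolute value of its coefficients. For $0<\varepsilon<1$, with $\mathfrak o$ of additive measure one,
$$\operatorname{meas}\{u\in\mathfrak o^n:|H(u)|\le\varepsilon^n\|H\|\}\le ne\,\varepsilon^{1/e}.\tag{5}$$
For $n=1$, we have $|H(u)|=\|H\|\prod|u-\alpha|$ on $\mathfrak o$, the product being over the roots $\alpha\in\overline K$ with $|\alpha|\le1$. So the set in (5) is covered by at most $e$ balls of radius $\varepsilon^{1/e}$. For $n>1$, regard $H$ as a polynomial in $u_n$. Apply induction to a coefficient of norm $\|H\|$, then use the case $n=1$ and Fubini.

By fullness, there is $\eta>0$ with $\max_ih_{c_i}(w)\ge\eta|w|$ for all $w$. Partition $(K^*)^n$ into the shells
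$$z_j=t^{-w_j}u_j,\qquad u\in(\mathfrak o^*)^n,$$
indexed by $w\in\mathbb Z^n$. On each shell, $|\Omega|$ is the additive measure in $u$. As a Laurent polynomial in $u$, the function $c_i$ has fixed support and norm $Q^{h_{c_i}(w)}$.

By (5), for a fixed $e$, the part of $S$ in the shell $w\ne0$ has measure at most $ne\,Q^{-\eta|w|/(ne)}$. These bounds are summable, which proves the claim.

**Step 3: recurrence.**

Let $f$ be the birational self-map of the torus with $g\circ f=\sigma g$. It restricts to an isomorphism between two dense Zariski-open subsets, and their complements in $(K^*)^n$ are null. Since $|J|=1$, this isomorphism preserves $|\Omega|$, by the change of variables formula over local fields [W, §2.2].

As $\sigma C_0\subseteq C_0$, it maps $S$ into $S$ wherever it is defined. Since $S$ has finite measure, $f(S)=S$ up to a null set. Therefore
$$|\sigma^{-1}c_i|\le1\quad\text{almost everywhere on }S.\tag{6}$$
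This holds for every choice of $\kappa_1$.

Suppose that some $g=\sigma^{-1}c_i$ is not integral over $C_0$. Then $g$ has a pole along a prime divisor of the normalization $X$ of $\operatorname{Spec}C_0$. The variety $X$ is smooth in codimension one. So it has a smooth closed point $\xi$ at which $1/g$ is regular and vanishes.

Take $\kappa_1$ to be the residue field of $\xi$. By Hensel's lemma, the points of $X(\mathfrak o)$ reducing to $\xi$ form a nonempty open subset of the $n$-dimensional $K$-manifold $X_{\rm sm}(K)$. Proper Zariski-closed subsets are nowhere dense in this manifold, and $X$ is birational to the torus. We thus obtain a nonempty open subset of $(K^*)^n$ on which all $|c_j|\le1$ and $|g|>1$. This contradicts (6).

So every $\sigma^{-1}c_i$ is integral over $C_0$, and hence lies in $C$. ∎

## 6. Proof of Theorem B

Let $g_1,\dots,g_l$ be nonzero generators of $A$ satisfying (1). Let $\phi$ be an injective endomorphism of $A$. By Proposition 4 it extends to an automorphism of $D$.

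### 6.1. A basis that specializes

Let $R_0\subseteq k$ be a finitely generated subring containing the $q_{ij}^{\pm1}$, the $\lambda_{ji}^{\pm1}$, the coefficients in (1), and the Laurent coefficients of the $g_i$. For a ring $R_0\subseteq R\subseteq k$, put $T_R=\bigoplus Rx^a$. Let $A_R\subseteq T_R$ be the $R$-algebra generated by the $g_i$.

**Lemma 6.** *After adjoining finitely many elements to $R_0$, there are sets $\mathcal B_0\subseteq\mathcal B$ such that, for every such $R$, the set $\mathcal B$ is an $R$-basis of $T_R$ and $\mathcal B_0$ is an $R$-basis of $A_R$.*

*Proof.* This is a Gröbner basis argument. Fix a surjective monoid homomorphism $\pi:\mathbb N^{2n}\to M$. For $\gamma=(\alpha,\beta)\in\mathbb N^l\times\mathbb N^{2n}$ put $m_\gamma=g^\alpha x^{\pi\beta}$. Order the indices first by $\beta$ lexicographically, then by the weight of $\alpha$, then by $\alpha$ lexicographically. This is a translation-invariant well-order.

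For $\gamma'=(\alpha',\beta')$, relation (1) gives
$$g^{\alpha'}m_\gamma x^{\pi\beta'}\in R_0^*\,m_{\gamma+\gamma'}+\sum_{\gamma''<\gamma+\gamma'}R_0\,m_{\gamma''}.\tag{7}$$

Call $\gamma$ *redundant* if $m_\gamma$ is a $k$-linear combination of earlier elements. By Dickson's lemma, only finitely many redundant indices are minimal for the componentwise order. Adjoin to $R_0$ the coefficients of one such expression for each of them. By (7), every redundant $m_\gamma$ is then an $R_0$-linear combination of earlier elements.

Let $\mathcal B$ consist of the $m_\gamma$ with $\gamma$ not redundant, and let $\mathcal B_0$ consist of those among them with $\beta=0$. The set $\mathcal B$ is $k$-independent. The spanning assertions follow by induction on the order, since the indices with $\beta=0$ form an initial segment. ∎

### 6.2. Choice of a place

Suppose for a contradiction that $\phi(A)\ne A$. Then $u=\phi^{-1}(g_j)\notin A$ for some $j$. Write $u=s^{-1}r$ with $r,s\in T$. The set
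$$\Sigma=\{a\in M:w(a)\le h_u(w)\text{ for all }w\in N\}$$
is finite. Choose a finite subset $\mathcal B'\subseteq\mathcal B$ whose $R_0$-span contains $x^a$ for every $a\in\Sigma$. Since $u\notin A$, the elements
$$r,\qquad sb\quad(b\in\mathcal B'\cap\mathcal B_0)\tag{8}$$
are linearly independent over $k$. Let $\Delta$ be a nonzero maximal minor of their coefficient matrix.

Write each $\phi(x_i)$ as a left fraction of elements of $T$, and each $x_i$ as a left fraction of elements of $A$. Choose a finitely generated ring $R_0\subseteq R\subseteq k$ such that:

- $A_R$ contains all the $\phi(g_i)$, and the chosen numerators and denominators of the $x_i$;
- $\Delta$ is a unit of $R$;
- all nonzero Laurent coefficients of $r$, $s$, the $g_i$, and all the chosen numerators and denominators are units of $R$.

The ring $R$ has a homomorphism to some $\overline{\mathbb F}_p$. By Chevalley's extension theorem, $R$ lies in a valuation ring $\mathcal O$ of $k$ whose residue field $\kappa$ is algebraic over $\mathbb F_p$.

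Let $\bar T=T_{\mathcal O}\otimes\kappa$, a quantum torus over $\kappa$. The minimum of the valuations of the coefficients defines a valuation on $T$, and hence on $D$. Its residue division ring is $\bar D=\operatorname{Frac}\bar T$. We denote residues by bars.

By the choice of $R$, each $\phi(x^a)$ has valuation zero, and its residue has the same function $h$. At a generic point these residues have distinct degrees, so they are linearly independent over $\kappa$. Therefore $\phi$ preserves the valuation, and induces an automorphism $\bar\phi$ of $\bar D$. We have $F_{\bar\phi}=F$, so (2) holds for $\bar\phi$.

Let $B\subseteq\bar T$ be the image of $A_{\mathcal O}$. It is generated by the $\bar g_i$, and it is full and almost skew-commutative. In particular it is noetherian. Moreover $\operatorname{Frac}B=\bar D$ and $\bar\phi(B)\subseteq B$.

### 6.3. Surjectivity after reduction

**Lemma 7.** $\bar\phi(B)=B$.

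*Proof.* The parameters of $\bar T$ are roots of unity. So its centre $Z$ is the Laurent polynomial ring spanned by the $x^a$ with $a$ in a sublattice $M'$ of finite index $\nu$. We identify $\operatorname{Hom}(M',\mathbb R)$ with $N$.

The $Z$-module $\bar T$ is free on monomials $x^{a_1},\dots,x^{a_\nu}$. The division ring $\bar D$ has dimension $\nu$ over its centre $L=\operatorname{Frac}Z$. Put $\sigma=\bar\phi|_L$. For $b\in\bar D$, let $\chi_b$ and $\operatorname{Nm}b$ be the characteristic polynomial and the determinant of left multiplication by $b$ over $L$.

**(a) A $\sigma$-stable commutative algebra.** Let $C_1\subseteq Z$ be the $\kappa$-algebra generated by the coefficients of the $\chi_{\bar g_i}$. The ordered monomials span $B$, so $C_1B$ is a finite $C_1$-module by Cayley–Hamilton. Hence $(\operatorname{Frac}C_1)B$ is a finite-dimensional division algebra over $\operatorname{Frac}C_1$, and so it equals $\bar D$.

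The integral closure $C$ of $C_1$ in $L$ is therefore a finite $C_1$-module with fraction field $L$. It lies in $Z$. Every $b\in B$ is integral over $C_1$, so $\chi_b$ has coefficients in $C$. Since $\sigma(\chi_b)=\chi_{\bar\phi(b)}$, we get $\sigma C_1\subseteq C$, and thus $\sigma C\subseteq C$.

**(b) $C$ is full.** We check that $h_{\operatorname{Nm}b}=\nu h_b$ for $0\ne b\in\bar T$. At a generic $w$, write $b=cx^a(1+\eta)$ with $h_\eta(w)<0$. Since $(x^a)^\nu$ is central, $\operatorname{Nm}(x^a)$ has degree $\nu w(a)$. The $(i,j)$ entry of left multiplication by $\eta$ has degree less than $w(a_j)-w(a_i)$. So $\operatorname{Nm}(1+\eta)$ has degree zero. This proves the formula at generic points, hence everywhere.

As $C$ contains the $\operatorname{Nm}\bar g_i$, it is full. Proposition 5 now gives $\sigma C=C$.

**(c) A bound on all inverse images.** Let $B_\infty=\bigcup_{m\ge0}\bar\phi^{-m}(B)$, an increasing union of algebras. Since $\sigma C=C$, all its elements are integral over $C$. So their reduced traces lie in $C$.

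Choose an $L$-basis of $\bar D$ inside $B$. Then $B_\infty$ lies in the $C$-span of the dual basis for the nondegenerate reduced trace form. This span is a finite $C_1$-module. Clearing the denominators of its generators gives $0\ne s_0\in B$ with
$$s_0B_\infty\subseteq C_1B.$$

**(d) A conductor.** We use Razmyslov's device from the theory of trace rings; see [MR, §13.9]. The Capelli polynomial
$$\mathrm{Cap}(u;v)=\sum_{\tau\in S_\nu}\operatorname{sgn}(\tau)\,v_0u_{\tau(1)}v_1\cdots u_{\tau(\nu)}v_\nu$$
is not an identity of a central simple algebra of dimension $\nu$. As $B$ spans $\bar D$ over $L$, the $\kappa$-span $I\subseteq B$ of its values on $B$ is nonzero.

This polynomial is multilinear and alternating in the $\nu$ variables $u_i$. So for $b\in B$ and a central indeterminate $t$,
$$\mathrm{Cap}\bigl((t-b)u_1,\dots,(t-b)u_\nu;v\bigr)=\chi_b(t)\,\mathrm{Cap}(u;v).$$
Comparing coefficients gives $C_1I\subseteq I$.

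Take $0\ne\iota\in I$. Then $\iota s_0B_\infty\subseteq C_1\iota B\subseteq B$. So $B_\infty$ embeds in $B$ as a right $B$-module, and is therefore noetherian. The chain of submodules $\bar\phi^{-m}(B)$ stabilizes, which gives $\bar\phi(B)=B$. ∎

### 6.4. Conclusion

We have $\bar\phi(\bar u)=\bar g_j\in B$, so $\bar u\in B$ by Lemma 7. Since $h_{\bar u}=h_u$, all exponents of $\bar u$ lie in $\Sigma$.

By Lemma 6, the reduction of $\mathcal B$ is a basis of $\bar T$, and the reduction of $\mathcal B_0$ is a basis of $B$. Hence $\bar u$ lies in the span of the reduction of $\mathcal B'\cap\mathcal B_0$. The equation $\bar r=\bar s\bar u$ then makes the reductions of the elements (8) linearly dependent. This contradicts $\bar\Delta\ne0$, and Theorem B is proved. ∎

## 7. Proof of Theorem A

Maximal ideals are primitive, so the first assertion is the case $c=1$ of the second. Let $A=(\mathcal R/\mathfrak p)[c^{-1}]$ be simple. We use two known facts about a torsion-free QNA.

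1. For a prime ideal $\mathfrak p$, the ring $\mathcal R/\mathfrak p$ is a domain. It has an Ore localization $T$ isomorphic to a prime quotient of a quantum torus $T'$ whose parameters lie in the group generated by the $\lambda_{ji}$ (Cauchon [C, Théorème 5.4.1]).
2. For a primitive ideal $\mathfrak p$, the centre of $\operatorname{Frac}(\mathcal R/\mathfrak p)$ is algebraic over $k$. This follows from the noncommutative Nullstellensatz [BG, Chapter II.7].

**The ambient torus.** By torsion-freeness, the radical of the commutation form of $T'$ is a direct summand of its lattice. So $T'=T_0\otimes Z'$, where $T_0$ is a quantum torus with centre $k$ and $Z'$ is a commutative Laurent polynomial ring. As $T_0$ is central simple, $T=T_0\otimes k'$ for a prime quotient $k'$ of $Z'$. By fact 2, $k'$ is a finite field extension of $k$. Thus $T$ is a simple quantum torus over $k'$, with centre $k'$.

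The element $c$ is normal in the noetherian ring $\mathcal R/\mathfrak p$. So $cT$ is a two-sided ideal of $T$ [MR, 2.1.16], and $c$ is a unit of $T$. Hence $A\subseteq T$ and $\operatorname{Frac}A=\operatorname{Frac}T$.

For $z\in k'$, the set $\{a\in A:za\in A\}$ is a nonzero ideal of $A$. Therefore $k'\subseteq A$.

**$A$ is almost skew-commutative.** Choose weights for the $X_j$ inductively, making the weight of $X_j$ exceed that of every monomial in the $\delta_j(X_i)$, $i<j$. This gives (1) for $\mathcal R$. The relations pass to the quotient, and we add $c^{-1}$ as a further generator.

**$A$ is full.** Otherwise there is $w\ne0$ with $h_a(w)\le0$ for all $a\in A$. Then $\{a\in A:h_a(w)<0\}$ is a proper ideal, hence zero. So $h_u(w)=0$ for every nonzero $u\in\operatorname{Frac}A$. Taking $u=x_i$ gives $w=0$, a contradiction.

Now let $\phi$ be an endomorphism of $A$. It is injective because $A$ is simple. Any element of $T\setminus k'$ has positive degree at some $w$, so it is transcendental over $k$. Hence $\phi(k')\subseteq k'$, and some power $\phi^m$ with $m\geq1$ is $k'$-linear. By Theorem B over $k'$, the map $\phi^m$ is surjective. Therefore so is $\phi$. ∎
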